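\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\sm}{\underline{s}}
\newcommand{\sM}{\overline{s}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Optimal Poincaré constants for heavy-tailed measures]{Optimal weighted Poincaré and Brascamp--Lieb constants for negative powers of convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every dimension $n$ and every $\beta>n/2$, the best constant in the weighted Poincaré inequality for the class of measures $\omega^{-\beta}d\vol$ with $\Hess(\omega)\geq\rho\,\id$ and $\Ric\geq0$. For $n\geq2$ it equals $\frac\rho2(\beta-1)(\beta-n+1)$ when $n-1<\beta\leq n+1$, and it vanishes when $\beta\leq n-1$. In the latter range, any upper bound on $\Hess(\omega)$ restores a uniform spectral gap, and we find its exact order in the condition number. We also prove the weighted Brascamp--Lieb inequality for $n<\beta<n+1$, with the optimal constant $n(\beta-n)$.
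\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Negative powers of convex functions form a standard class of heavy-tailed densities. They include Borell's convex measures and the stationary states of fast diffusion equations with a convex confinement. Their tails are in general too heavy for the usual Poincaré inequality, and one uses the convex function itself as a weight in the energy.

Throughout, $M$ is an $n$-dimensional Riemannian manifold without boundary, with $\Ric\geq0$, in which any two points are joined by a minimising geodesic. For instance, $M$ may be complete and connected, or a convex open subset of $\R^n$. The function $\omega$ is smooth and positive on $M$, the integral $Z=\int_M\omega^{-\beta}d\vol$ is finite, and $d\mu_\beta=Z^{-1}\omega^{-\beta}d\vol$. We write $\lambda_1(\omega,\beta)$ for the largest constant such that
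\begin{equation}\label{eq:PI}
\lambda_1(\omega,\beta)\Var_{\mu_\beta}(f)\leq\int_M\omega|df|^2\,d\mu_\beta
\end{equation}
for all bounded locally Lipschitz $f$. By truncation, \eqref{eq:PI} then holds for all locally Lipschitz $f\in L^2(\mu_\beta)$. This constant is the spectral gap of the Neumann realisation of $Lf=\omega\Delta f-(\beta-1)\langle d\omega,df\rangle$.

The model case is $\omega=1+|x|^2$ on $\R^n$, which gives the generalised Cauchy measures. Bobkov and Ledoux \cite{BL} studied \eqref{eq:PI} for them as part of a theory for convex measures. The exact gap comes from the spectral analysis of Denzler and McCann \cite{DM}; see also \cite{BDGV,BJM,BJM2}. For $n\geq2$ it is
\begin{equation}\label{eq:cauchy}
\lambda_1(1+|x|^2,\beta)=\begin{cases}
(\beta-n/2)^2&\text{if } n/2<\beta\leq n/2+2,\\
4(\beta-n/2-1)&\text{if } n/2+2\leq\beta\leq n+1,\\
2(\beta-1)&\text{if } n+1\leq\beta.
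\end{cases}
\end{equation}
For $n=1$ it is $(\beta-1/2)^2$ up to $\beta=3/2$, and $2(\beta-1)$ afterwards.

For a general $\omega$, the natural hypothesis is strong convexity: for some $\rho>0$,
\begin{equation}\label{H1}
\Hess(\omega)\geq\rho\,\id.\tag{H1}
\end{equation}
Under \eqref{H1} and for $\beta\geq n+1$, Nguyen \cite{Ngu} proved that $\lambda_1\geq\rho(\beta-1)$, as a consequence of a weighted Brascamp--Lieb inequality valid in the same range. Riemannian versions and Beckner inequalities are found in \cite{BGS,GZ}.

Huguet \cite{Hug} went below $n+1$ by means of the integrated curvature-dimension criterion. He recovered \eqref{eq:cauchy} in this way, and he treated general $\omega$ under the stronger hypothesis
\begin{equation}\label{H2}
M\text{ is complete and}\quad\rho\,\id\leq\Hess(\omega)\leq\kappa\rho\,\id.\tag{H2}
\end{equation}
For $n\geq2$ and $\beta\leq n+1$, his estimate reads
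\begin{equation}\label{eq:huguet}
\lambda_1(\omega,\beta)\geq\rho\Big(\beta-1-\frac{n+1-\beta}{n-1}(n\kappa-1)\Big).
\end{equation}
It carries information only if $\beta>\frac{n(n+1)\kappa-2}{n(\kappa+1)-2}$. This threshold is at least $n/2+1$ and tends to $n+1$ as the condition number $\kappa$ grows. Later work deals with logarithmic Sobolev inequalities for Cauchy measures \cite{Hug2}, with perturbations \cite{CCG} and with radial measures \cite{MFY}. To our knowledge, the best constant under \eqref{H1} for $\beta<n+1$ has not been determined, nor has the range of $\beta$ in which it is positive. Our main result settles both points.

\begin{theorem}\label{thm:main}
For $n\geq2$, set
\[
\Lambda_{n,\beta}=\begin{cases}
0&\text{if } n/2<\beta\leq n-1,\\
(\beta-1)(\beta-n+1)&\text{if } n-1<\beta\leq n+1,\\
2(\beta-1)&\text{if } n+1\leq\beta.
\end{cases}
\]
For $n=1$, set $\Lambda_{1,\beta}=(\beta-1/2)^2$ if $1/2<\beta\leq3/2$ and $\Lambda_{1,\beta}=2(\beta-1)$ if $\beta\geq3/2$. Under \eqref{H1}, for every $\beta>n/2$,
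\[
\lambda_1(\omega,\beta)\geq\frac\rho2\,\Lambda_{n,\beta}.
\]
For every $n$ and $\beta>n/2$, the right-hand side is the infimum of $\lambda_1(\omega,\beta)$ over the smooth positive functions $\omega$ on $\R^n$ satisfying \eqref{H1}.
\end{theorem}

Thus no upper bound on the Hessian is needed when $\beta>n-1$. In dimensions $1$ and $2$, the Cauchy gap is a lower bound for every $\omega$ with $\Hess(\omega)\geq2\,\id$, over the full range $\beta>n/2$. In dimension $n\geq3$, this comparison is false for every $\beta<n+1$.

When $\beta\leq n-1$, a lower bound has to depend on more than $\rho$. The next theorem gives the exact order of its dependence on $\kappa$.

\begin{theorem}\label{thm:kappa}
Let $n\geq3$ and $n/2<\beta\leq n-1$. Set $a=\beta-n/2$, $\alpha=n-1-\beta$ and $T=4e^2\kappa$. Under \eqref{H2},
\begin{equation}\label{eq:kappa}
\lambda_1(\omega,\beta)\geq\frac{\rho a}{2}\Big(\frac{T^\alpha}{\min(a,2)}+\int_1^Tu^{\alpha-1}du\Big)^{-1}.
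\end{equation}
For $\kappa>4$, the infimum of $\lambda_1(\omega,\beta)$ over the functions $\omega$ on $\R^n$ satisfying \eqref{H2} is at most
\begin{equation}\label{eq:kappaup}
4^\beta\,\frac{\rho a}{2}\Big(\int_1^{\kappa/4}u^{\alpha-1}du\Big)^{-1}.
\end{equation}
Hence, as $\kappa\to\infty$ with $n$ and $\beta$ fixed, the optimal constant is of order $\rho\,\kappa^{-(n-1-\beta)}$ if $\beta<n-1$, and of order $\rho/\log\kappa$ if $\beta=n-1$.
\end{theorem}

On $\R^n$, a direct comparison of $\omega$ with a quadratic function yields only the smaller order $\kappa^{1-\beta}$. For $n\geq3$ and moderate $\kappa$, the estimate \eqref{eq:huguet} can be better than the two theorems above. Proposition~\ref{prop:small} covers that regime: it improves \eqref{eq:huguet} strictly whenever $\kappa>1$ and $\beta<n+1$, and it returns the values \eqref{eq:cauchy} at $\kappa=1$.

Our last result extends Nguyen's Brascamp--Lieb inequality, which is the case $\beta\geq n+1$ below, to its largest possible range.

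\begin{theorem}\label{thm:BL}
Let $\beta>n$. Assume that $\Hess(\omega)$ is positive definite and that the sublevel sets of $\omega$ are bounded. For all bounded locally Lipschitz $f$,
\begin{equation}\label{eq:BL}
\min\{n(\beta-n),\,\beta-1\}\Var_{\mu_\beta}(f)\leq\int_M\omega\,\Hess(\omega)^{-1}(df,df)\,d\mu_\beta.
\end{equation}
On $\R^n$ the constant is optimal for every $\beta>n$. For $0<\beta\leq n$, no positive constant depending only on $n$ and $\beta$ is admissible.
\end{theorem}

The condition on sublevel sets is automatic under \eqref{H1}. It is also automatic when $M$ is a convex open subset of $\R^n$, because these sets are then convex, open and of finite volume.

The lower bounds rest on two known tools. The first is localisation, which goes back to \cite{PW,LS} and was applied to heavy-tailed convex measures in \cite{Bob}; we use Klartag's Riemannian version \cite{Kla}. The second is the one-dimensional criterion of Chen and Wang \cite{CW}. We localise the volume measure, so that each needle carries a concave Jacobian factor $h$ in addition to the convex function $\omega$. The main new step is a test function for the criterion, built from $h$ and $\omega$ together and truncated along the extremal configuration. The truncation is what removes the upper bound on $\Hess(\omega)$.

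Section~\ref{sec:var} recalls the two tools. Section~\ref{sec:up} constructs the examples behind all the optimality statements. Section~\ref{sec:low} proves the lower bounds, by decreasing values of $\beta$, and Section~\ref{sec:1d} completes Theorem~\ref{thm:main} for $n=1$. Multiplying $\omega$ by a constant leaves $\mu_\beta$ unchanged and multiplies $\rho$ and $\lambda_1$ by that constant, so \emph{we take $\rho=2$ in all proofs}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A variance formula along needles}\label{sec:var}

Let $m$ be a positive $C^1$ function on an open interval $I$. For a locally Lipschitz $\psi:I\to\R$, define almost everywhere
\[
R_\psi=\psi'-\psi^2-\frac{m'}{m}\,\psi.
\]
The following lemma is a form of the Chen--Wang criterion \cite{CW}; see also \cite{BJ}. Its proof is short, and we include it.

\begin{lemma}\label{lem:1d}
Assume that $m$ is integrable and that $R_\psi\geq K$ almost everywhere, where $K$ is positive and continuous. If $f$ is bounded and locally Lipschitz with $\int_Ifm=0$, then
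\[
\int_If^2m\leq\int_I\frac{f'^2}{K}\,m.
\]
\end{lemma}

\begin{proof}
Fix $J=[t_0,t_1]\subset I$. Let $\bar f=f-\int_Jfm/\int_Jm$, $G(t)=\int_{t_0}^t\bar fm$ and $u=G/m$. Since $G$ vanishes at both ends of $J$, integration by parts gives
\[
\int_J\bar f^2m=-\int_Jf'um,\qquad
2\int_J\bar f\psi u\,m=\int_J(G^2)'\frac\psi m=-\int_J(R_\psi+\psi^2)u^2m.
\]
Expanding the squares and using these two identities, we obtain
\[
\int_J\bar f^2m=\int_J\frac{f'^2}{R_\psi}\,m-\int_JR_\psi\Big(u+\frac{f'}{R_\psi}\Big)^2m-\int_J(\bar f+\psi u)^2m.
\]
Drop the last two terms and let $J$ increase to $I$.
\end{proof}

A \emph{needle} is a pair $(\gamma,h)$, where $\gamma:I\to M$ is a unit-speed minimising geodesic on an open interval and $h$ is a smooth, positive, concave function on $I$. Its \emph{measure} is the image of $h^{n-1}dt$ under $\gamma$. We use the case $CD(0,n)$ of Klartag's localisation theorem.

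\begin{theorem}[{\cite[Theorem 1.2]{Kla}}]\label{thm:kla}
Let $n\geq2$. Let $F$ be integrable on $M$, with $\int_MF\,d\vol=0$ and $\int_M|F|\,d(x_0,\cdot)\,d\vol<\infty$ for some $x_0$. There is a disintegration $\vol=\int\nu_i\,d\pi(i)$ such that, for $\pi$-almost every $i$, we have $\int F\,d\nu_i=0$, and $\nu_i$ is either carried by one point or is the measure of a needle.
\end{theorem}

Along a needle we write $\omega$ for $\omega\circ\gamma$, so that $\omega''=\Hess(\omega)(\dot\gamma,\dot\gamma)$, and we set
\[
m=h^{n-1}\omega^{-\beta},\qquad p=\frac{h'}{h},\qquad q=\frac{\omega'}{\omega}.
\]
With this notation,
\begin{equation}\label{eq:pq}
p'\leq-p^2,\qquad q'=\frac{\omega''}{\omega}-q^2,\qquad R_\psi=\psi'-\psi^2+\big(\beta q-(n-1)p\big)\psi.
\end{equation}

\begin{prop}\label{prop:red}
Assume that $\omega$ is convex, with bounded sublevel sets. Let $\KK$ be a continuous, positive definite, symmetric $2$-tensor on $M$. Suppose that on every needle there is a locally Lipschitz $\psi$ with $R_\psi\geq\KK(\dot\gamma,\dot\gamma)$ almost everywhere. Then, for all bounded locally Lipschitz $f$,
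\[
\Var_{\mu_\beta}(f)\leq\int_M\KK^{-1}(df,df)\,d\mu_\beta.
\]
In particular, assume \eqref{H1} and let $c>0$. If every needle carries a locally Lipschitz $\psi$ with $\omega R_\psi\geq c$ almost everywhere, then $\lambda_1(\omega,\beta)\geq c$.
\end{prop}

\begin{proof}
We first treat $n\geq2$. For $\ell>\inf\omega$, the open set $\Omega=\{\omega<\ell\}$ is bounded, and it contains every minimising geodesic between two of its points. Let $f_\Omega$ be the $\mu_\beta$-average of $f$ on $\Omega$. Apply Theorem~\ref{thm:kla} on the manifold $\Omega$ to $F=(f-f_\Omega)\omega^{-\beta}$. We claim that, for almost every $i$,
\[
\int(f-f_\Omega)^2\omega^{-\beta}d\nu_i\leq\int\KK^{-1}(df,df)\,\omega^{-\beta}d\nu_i.
\]
For almost every $i$, the function $\omega^{-\beta}$ is $\nu_i$-integrable and $f$ is differentiable $\nu_i$-almost everywhere. If $\nu_i$ is carried by a point, the left-hand side vanishes. Otherwise the claim follows from Lemma~\ref{lem:1d} and the Cauchy--Schwarz inequality $df(\dot\gamma)^2\leq\KK(\dot\gamma,\dot\gamma)\,\KK^{-1}(df,df)$. Now integrate in $i$ and let $\ell\to\infty$.

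For $n=1$, the manifold is an interval or a circle. On an interval, Lemma~\ref{lem:1d} applies directly. On a circle, the intermediate value theorem gives two complementary half-circles on which $f$ has the same average, and we apply the lemma to each.

Finally, assume \eqref{H1}. Evaluating $\omega$ at the midpoint of two points $x,x'$ of $\{\omega<\ell\}$ gives $0<\ell-\rho\,d(x,x')^2/8$. The sublevel sets are therefore bounded, and we may take $\KK=(c/\omega)\,\id$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Upper bounds for the spectral gap}\label{sec:up}

In this section $M=\R^n$. There are three obstructions to a large gap. The first is classical: for $\omega=1+|x|^2$ and $\beta>n/2+1$, linear functions are square-integrable eigenfunctions of $-L$, and
\begin{equation}\label{eq:lin}
\lambda_1(1+|x|^2,\beta)\leq2(\beta-1).
\end{equation}
The second comes from the tails. It is well known for Cauchy measures, and we need it for other growth rates as well.

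\begin{prop}\label{prop:tail}
Let $P>1$, $P\beta>n$ and $\omega=(1+|x|^2)^{P/2}$. If \eqref{eq:BL} holds for this $\omega$ with a constant $c$ on the left-hand side, then
\[
c\leq\frac{(P\beta-n)^2}{4P(P-1)}.
\]
In particular, $\lambda_1(1+|x|^2,\beta)\leq(\beta-n/2)^2$.
\end{prop}

\begin{proof}
Write $r=|x|$. The Hessian of $\omega$ is positive definite, and its radial eigenvalue is
\[
P(1+r^2)^{P/2-2}\big(1+(P-1)r^2\big)\sim P(P-1)\,\omega/r^2\qquad(r\to\infty).
\]
Take a non-zero $f\in C_c^\infty(0,\infty)$ and test the inequality on $f(|x|/t)$, with $t\to\infty$. The measure of the support tends to $0$, so the variance is equivalent to the second moment. With $b=P\beta-n$, the limit is
\[
c\,P(P-1)\int_0^\infty f^2r^{-1-b}dr\leq\int_0^\infty f'^2r^{1-b}dr.
\]
For $f(r)=r^{b/2}v(\log r)$, the quotient of the right integral by the left one is $b^2/4+\int v'^2/\int v^2$. Its infimum over $v\in C_c^\infty(\R)$ is $b^2/4$. The last assertion is the case $P=2$, where $\Hess(\omega)=2\,\id$.
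\end{proof}

The third obstruction does not occur for Cauchy measures. We let $\omega$ grow linearly at intermediate scales and put almost all the mass in a small well at the origin. Fix a smooth $\chi$ on $[0,\infty)$ with
\[
\chi=0\text{ on }[0,1],\qquad\chi(r)=r-2\text{ on }[3,\infty),\qquad0\leq\chi''\leq1.
\]
Then $0\leq\chi'\leq1$ and $r-2\leq\chi(r)\leq r$. For $\varepsilon,\tau>0$, set
\[
W_\varepsilon(r)=r^2+\varepsilon\chi(r/\varepsilon),\qquad\omega_{\varepsilon,\tau}(x)=\tau+W_\varepsilon(|x|).
\]
The function $\omega_{\varepsilon,\tau}$ is smooth and positive. The eigenvalues of its Hessian are $2+\chi''(r/\varepsilon)/\varepsilon$ and $2+\chi'(r/\varepsilon)/r$. Hence
\begin{equation}\label{eq:W}
2\,\id\leq\Hess(\omega_{\varepsilon,\tau})\leq(2+1/\varepsilon)\,\id,\qquad r+r^2-2\varepsilon\leq W_\varepsilon(r)\leq r+r^2.
\end{equation}

\begin{lemma}\label{lem:well}
Let $\beta>n/2$. Let $f\not\equiv0$ be Lipschitz on $[0,\infty)$, zero near $0$ and constant near infinity. Then
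\[
\limsup_{\tau\to0}\lambda_1(\omega_{\varepsilon,\tau},\beta)\leq\frac{\int_0^\infty f'^2\,W_\varepsilon^{1-\beta}r^{n-1}dr}{\int_0^\infty f^2\,W_\varepsilon^{-\beta}r^{n-1}dr}.
\]
\end{lemma}

\begin{proof}
View $f$ as a radial function and write $\omega=\omega_{\varepsilon,\tau}$. We have
\[
Z\Var_{\mu_\beta}(f)=\int f^2\omega^{-\beta}dx-\frac1Z\Big(\int f\omega^{-\beta}dx\Big)^2.
\]
Since $f$ vanishes near the origin, these two integrals and $\int|df|^2\omega^{1-\beta}dx$ converge to their finite values at $\tau=0$. On the other hand $Z\to\infty$, because $W_\varepsilon=r^2$ near $0$ and $2\beta>n$.
\end{proof}

\begin{prop}\label{prop:well}
Let $n\geq3$.
\begin{enumerate}
\item If $n-1<\beta\leq n+1$, then $\inf_{\varepsilon,\tau}\lambda_1(\omega_{\varepsilon,\tau},\beta)\leq(\beta-1)(\beta-n+1)$.
\item If $n/2<\beta\leq n-1$ and $\varepsilon<1/4$, then
\[
\inf_\tau\lambda_1(\omega_{\varepsilon,\tau},\beta)\leq\frac{4^\beta(\beta-n/2)}{J_\varepsilon},\qquad J_\varepsilon=\int_{4\varepsilon}^1r^{\beta-n}dr.
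\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{eq:W}, $W_\varepsilon\to r+r^2$ uniformly as $\varepsilon\to0$. By Lemma~\ref{lem:well}, the infimum is therefore at most
\[
Q(f)=\frac{\int_0^\infty f'^2\,r^{n-\beta}(1+r)^{1-\beta}dr}{\int_0^\infty f^2\,r^{n-1-\beta}(1+r)^{-\beta}dr}
\]
for every non-zero $f\in C_c^\infty(0,\infty)$. Put $\delta=\beta-n+1>0$. Cut the function $r^\delta$ off on $[1/t,2/t]$ and on $[t,2t]$. This changes both integrals by $O(t^{-\delta}+t^{2-n})$, which tends to $0$ as $t\to\infty$. So the infimum is at most $Q(r^\delta)$. In terms of Euler's Beta function,
\[
Q(r^\delta)=\frac{\delta^2\,\mathrm B(\delta,n-2)}{\mathrm B(\delta+1,n-2)}=\delta(\delta+n-2)=(\beta-n+1)(\beta-1).
\]

(2) Let $f=0$ on $[0,4\varepsilon]$, $f'=r^{\beta-n}/J_\varepsilon$ on $[4\varepsilon,1]$ and $f=1$ on $[1,\infty)$. On $[4\varepsilon,1]$ we have $W_\varepsilon\geq r/2$. As $\beta>1$, the numerator in Lemma~\ref{lem:well} is at most $2^{\beta-1}/J_\varepsilon$. On $[1,\infty)$ we have $W_\varepsilon\leq2r^2$, so the denominator is at least $2^{-\beta}/(2\beta-n)$.
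\end{proof}

\begin{coro}[Optimality]\label{cor:opt}
The constants in Theorems~\ref{thm:main} and~\ref{thm:BL} cannot be increased. The bound \eqref{eq:kappaup} and the last assertion of Theorem~\ref{thm:BL} hold.
\end{coro}

\begin{proof}
For Theorem~\ref{thm:main}, the cases $n\leq2$ and $\beta\geq n+1$ follow from \eqref{eq:lin} and Proposition~\ref{prop:tail}. The other cases follow from Proposition~\ref{prop:well}, since $J_\varepsilon\to\infty$ as $\varepsilon\to0$ when $\beta\leq n-1$.

For \eqref{eq:kappaup}, take $\varepsilon=1/\kappa$. Then \eqref{H2} holds by \eqref{eq:W}, and $J_\varepsilon=\int_1^{\kappa/4}u^{\alpha-1}du$.

For Theorem~\ref{thm:BL}, use \eqref{eq:lin} if $\beta\geq n+1$. If $n<\beta<n+1$, take $P=n/(2n-\beta)$ in Proposition~\ref{prop:tail}; this gives $c\leq n(\beta-n)$. If $\beta\leq n$, let $P$ decrease to $n/\beta$; the bound tends to $0$.
\end{proof}

For $n\geq3$ and $\beta<n+1$, these examples have a smaller gap than the Cauchy measure. This is clear if $\beta\leq n-1$. Otherwise it follows from \eqref{eq:cauchy} and the identities
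\[
(\beta-n/2)^2-\Lambda_{n,\beta}=(n/2-1)^2,\qquad4(\beta-n/2-1)-\Lambda_{n,\beta}=(\beta-3)(n+1-\beta).
\]

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weighted Poincaré and Brascamp--Lieb inequalities}\label{sec:low}

By Proposition~\ref{prop:red}, each of our three theorems reduces to the choice of a function $\psi$ on a fixed needle. We use the abbreviations
\[
k=\beta-1,\qquad\alpha=n-1-\beta,\qquad a=\beta-n/2,\qquad\text{so that}\quad k-\alpha=2a.
\]

\subsection{Strict convexity}

For the Brascamp--Lieb inequality, a linear combination of $p$ and $q$ suffices.

\begin{proof}[Proof of Theorem~\ref{thm:BL}]
Let $\psi=Bq-Ap$, with constants $A\geq0$ and $B>0$. By \eqref{eq:pq},
\[
R_\psi\geq B\frac{\omega''}{\omega}+\mathcal Q,\qquad
\mathcal Q=A(n-A)p^2+\big(2AB-(n-1)B-\beta A\big)pq+B(\beta-1-B)q^2.
\]

Suppose that $\theta=\beta-n$ lies in $(0,1)$. Put $P=n/(n-\theta)$, $B=n\theta$ and $A=(n-1)\theta P$. Then
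\begin{gather*}
n-A=n(1-\theta)P,\qquad\beta-1-B=(n-1)(1-\theta),\\
2AB-(n-1)B-\beta A=-2n(n-1)\theta(1-\theta)P.
\end{gather*}
It follows that $\mathcal Q=n(n-1)\theta(1-\theta)(Pp-q)^2\geq0$.

Suppose that $\beta\geq n+1$. Take $B=\beta-1$, and $A=(n-1)(\beta-1)/(\beta-2)$ if $n\geq2$, $A=0$ if $n=1$. Then $A\leq n$ and $\mathcal Q=A(n-A)p^2\geq0$.

In both cases $B=\min\{n(\beta-n),\beta-1\}$. Proposition~\ref{prop:red} with $\KK=B\Hess(\omega)/\omega$ gives \eqref{eq:BL}. Optimality is part of Corollary~\ref{cor:opt}.
\end{proof}

\subsection{Strong convexity}

Under \eqref{H1}, Theorem~\ref{thm:BL} gives $\lambda_1\geq\rho n(\beta-n)$ for $n<\beta\leq n+1$. To reach the optimal value, and to go below $\beta=n$, we need a nonlinear choice of $\psi$.

Let $n\geq2$ and $\beta>n/2$, so that $k>0$, and assume $\omega''\geq2$. Define
\[
y=\sqrt\omega\,p,\qquad z=\sqrt\omega\,(q-p),\qquad s=yz.
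\]
The limiting profile in Proposition~\ref{prop:well} corresponds to $h=t$ and $\omega=t+t^2$, and for this pair $s\equiv1$. This tells us where to truncate. Set
\[
\sm=\min(s,1),\qquad\sM=\max(s,1),\qquad\xi=z/\sM.
\]
The function $\xi$ is locally Lipschitz. It equals $z$ where $s\leq1$ and $1/y$ where $s\geq1$. Everywhere,
\begin{equation}\label{eq:xi}
y\xi=\sm,\qquad z\xi=\sM\,\xi^2.
\end{equation}

\begin{lemma}\label{lem:key}
Let $g:[0,\infty)\to(0,\infty)$ be continuous and piecewise $C^1$, and let $g'$ be its right derivative. Assume that
\[
\eta(r):=\frac{rg'(r)}{2g(r)}\in[0,k]\qquad\text{for all }r\geq0.
\]
Then $\psi=\xi g(|\xi|)/\sqrt\omega$ satisfies, almost everywhere,
\[
\omega R_\psi\geq g\,\Big[2-(\alpha+2)\sm+\eta+(k-\eta-g)\xi^2\Big],
\]
where $g$ and $\eta$ are evaluated at $|\xi|$.
\end{lemma}

\begin{proof}
Let $D=\sqrt\omega\,\frac{d}{dt}$. Since $y+z=\omega'/\sqrt\omega$, we have $D(y+z)=\omega''-\frac12(y+z)^2$. Moreover $Dy=\frac12y(y+z)+\omega p'$. From $p'\leq-p^2$ and $\omega''\geq2$ we deduce
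\begin{equation}\label{eq:D}
Dy\leq\tfrac12y(z-y),\qquad Dz\geq2-\tfrac12z^2-\tfrac32s.
\end{equation}
We claim that, almost everywhere,
\begin{equation}\label{eq:Dxi}
D\xi\geq\tfrac12\big(1-\sM\,\xi^2\big)+\tfrac32\big(1-\sm\big).
\end{equation}
Recall that the derivative of a locally Lipschitz function vanishes almost everywhere on each of its level sets. Thus $D\xi=Dz$ almost everywhere on $\{s\leq1\}$, and there \eqref{eq:Dxi} is the second inequality of \eqref{eq:D}. On the open set $\{s>1\}$, the first inequality of \eqref{eq:D} gives
\[
D\xi=-\frac{Dy}{y^2}\geq\frac12\Big(1-\frac zy\Big)=\frac12(1-s\xi^2).
\]
This proves the claim.

Let $\phi=\xi g(|\xi|)$. Then $D\phi=g\,(1+2\eta)\,D\xi$ almost everywhere. Indeed this is the chain rule, except on the set where $|\xi|$ is a corner of $g$, and on that set both sides vanish almost everywhere. Substituting $\psi=\phi/\sqrt\omega$ in \eqref{eq:pq}, we find
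\[
\omega R_\psi=D\phi-\phi^2+\Big[\big(k+\tfrac12\big)z-\big(\alpha+\tfrac12\big)y\Big]\phi.
\]
By \eqref{eq:xi} and \eqref{eq:Dxi},
\begin{align*}
\frac{\omega R_\psi}{g}
&\geq(1+2\eta)\Big[\tfrac12(1-\sM\,\xi^2)+\tfrac32(1-\sm)\Big]-g\xi^2+\big(k+\tfrac12\big)\sM\,\xi^2-\big(\alpha+\tfrac12\big)\sm\\
&=2-(\alpha+2)\sm+\eta+(k-\eta-g)\xi^2+3\eta(1-\sm)+(k-\eta)(\sM-1)\xi^2.
\end{align*}
The last two terms are non-negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n\geq2$]
In view of Corollary~\ref{cor:opt}, only the lower bound remains. It is trivial for $\beta\leq n-1$, and for $\beta\geq n+1$ it follows from Theorem~\ref{thm:BL}. Let $n-1<\beta\leq n+1$. Apply Lemma~\ref{lem:key} with the constant function $g=k$, for which $\eta=0$. Since $\alpha+2=n+1-\beta\geq0$ and $\sm\leq1$,
\[
\omega R_\psi\geq(\beta-1)\big(2-(n+1-\beta)\sm\big)\geq(\beta-1)(\beta-n+1).
\]
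Proposition~\ref{prop:red} concludes the proof.
\end{proof}

\subsection{Bounded Hessian in the lower range}

For $\beta\leq n-1$ we have $\alpha\geq0$. The term $2-(\alpha+2)\sm$ in Lemma~\ref{lem:key} may then equal $-\alpha\leq0$, and $\eta$ has to compensate for it. This forces $g$ to grow, and the upper bound on the Hessian limits the range of $|\xi|$ over which growth is needed.

That upper bound enters only through a gradient estimate. Assume \eqref{H2}, with $\rho=2$. Following the geodesic issued from $x$ in the direction of $-\nabla\omega$, we get $0<\omega(x)-t|d\omega|(x)+\kappa t^2$ for all $t>0$. Hence
\begin{equation}\label{eq:grad}
|d\omega|^2\leq4\kappa\,\omega.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
The bound \eqref{eq:kappaup} is in Corollary~\ref{cor:opt}. We prove \eqref{eq:kappa}.

Let $\sigma(r)=\min(1,2\sqrt\kappa\,r)$. On a needle, \eqref{eq:grad} gives $|y+z|\leq2\sqrt\kappa$. Where $s>0$, the numbers $y$ and $z$ have the same sign, so $|y|\leq2\sqrt\kappa$. Since $\sm=y\xi$, we obtain
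\begin{equation}\label{eq:sigma}
\sm\leq\sigma(|\xi|).
\end{equation}
This also holds, trivially, where $s\leq0$.

Put $b=\min(a,2)$ and
\[
E(t)=\frac{t^\alpha}{b}+\int_1^tu^{\alpha-1}du,\qquad\Theta(r)=\exp\int_0^r\frac{2\sigma(u)}{u}\,du.
\]
Then $tE'(t)=\alpha E(t)+1$, $\Theta(0)=1$ and $\Theta(1)=4e^2\kappa=T$. Define
\[
c=\frac{a}{E(T)},\qquad g(r)=c\,E\big(\Theta(\min(r,1))\big).
\]
The function $g$ is non-decreasing, from $g(0)=c/b$ to $g(1)=a$. In particular
\[
c/g\leq a,\qquad c\leq2g,\qquad c\leq a^2.
\]
For $r<1$ we have $\eta=\sigma\,(\alpha+c/g)$, and for $r\geq1$ we have $\eta=0$. Thus $0\leq\eta\leq\alpha+a=k-a$. So Lemma~\ref{lem:key} applies, and $k-\eta-g\geq0$.

Where $|\xi|<1$, the lemma and \eqref{eq:sigma} give
\[
\omega R_\psi\geq g\Big[2-(\alpha+2)\sigma+\sigma\Big(\alpha+\frac cg\Big)\Big]=2g(1-\sigma)+c\,\sigma\geq c.
\]
Where $|\xi|\geq1$, the lemma gives
\[
\omega R_\psi\geq a\big[-\alpha+(k-a)\big]=a^2\geq c.
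\]
By Proposition~\ref{prop:red}, $\lambda_1(\omega,\beta)\geq c$, which is \eqref{eq:kappa}.
\end{proof}

\subsection{Small condition numbers}

For $\kappa$ close to $1$, the integrated curvature-dimension criterion is the more accurate tool. The method of this subsection is Huguet's: we carry out, for a general $\omega$, the factorisation that he performs in \cite[Section~4]{Hug} for $\omega=1+|x|^2$.

\begin{prop}\label{prop:small}
Let $n\geq2$ and $n/2<\beta\leq n+1$, and assume \eqref{H2}. Let $j=n+1-\beta$, $0\leq\varepsilon\leq j$ and $\vartheta=(n+1)\varepsilon-2j$. Then
\[
\lambda_1(\omega,\beta)\geq\frac\rho2\Big[2k+\varepsilon+\min(\vartheta,\kappa\vartheta)-\kappa\varepsilon(\varepsilon+2k)\Big].
\]
\end{prop}

\begin{proof}
Let $f\in C_c^\infty(M)$. Write $X=\nabla f$, $Y=\nabla\omega$, $H=\omega\Hess(f)$ and
\[
V=|X|^2|Y|^2-\langle X,Y\rangle^2\geq0,\qquad N=\Delta\omega\,\id-\Hess(\omega).
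\]
A superscript $\circ$ denotes the traceless part, $\|\cdot\|$ is the Hilbert--Schmidt norm, and all integrals are taken against $\mu_\beta$. The following three identities are proved in \cite[Section~4]{Hug}, where $\int(Lf)^2$ is written $\int\Gamma_2(f)$:
\begin{align*}
(n-1)\int(Lf)^2&=\int n\|H^\circ\|^2+jkV+\omega\big[n\omega\Ric+(n-1)k\Hess(\omega)-jN\big](X,X),\\
2\int H(X,Y)&=\int\big(k|Y|^2-\omega\Delta\omega\big)|X|^2,\\
\int\omega\Delta f\,\langle X,Y\rangle&=\int-H(X,Y)-\omega\Hess(\omega)(X,X)+k\langle X,Y\rangle^2.
\end{align*}
Let $S=\frac\varepsilon4(X\otimes Y+Y\otimes X)$. Expanding $\|(H+S)^\circ\|^2\geq0$ gives
\[
n\|H^\circ\|^2\geq-n\varepsilon H(X,Y)+\varepsilon\omega\Delta f\,\langle X,Y\rangle-\frac{(n-1)\varepsilon^2}{4}|X|^2|Y|^2+\frac{(n-2)\varepsilon^2}{8}V.
\]
Insert this in the first identity and use the other two. The total coefficient of $V$ is $k(j-\varepsilon)+(n-2)\varepsilon^2/8\geq0$. Dropping this term and the Ricci term, we obtain
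\[
\int(Lf)^2\geq\int\omega\Big[\Big(k+\frac\varepsilon2\Big)\Hess(\omega)+\frac{\vartheta}{2(n-1)}N\Big](X,X)-\frac{\varepsilon(\varepsilon+2k)}{4}|X|^2|Y|^2.
\]
Each eigenvalue of $N$ is a sum of $n-1$ eigenvalues of $\Hess(\omega)$, so it lies in $[2(n-1),2\kappa(n-1)]$. Together with \eqref{eq:grad}, this yields $\int(Lf)^2\geq c\int\omega|df|^2$, where $c$ is the bracket in the statement.

Since $\omega$ grows at most quadratically, the metric of $M$ multiplied by $\omega^{-1}$ is complete. The operator $L$ is a weighted Laplacian for this metric, so it is essentially self-adjoint on $C_c^\infty(M)$ \cite[Section~3.2]{BGL}. If $c>0$, the spectrum of $-L$ therefore avoids $(0,c)$. The kernel consists of the constants, and $\lambda_1\geq c$ follows.
\end{proof}

The choice $\varepsilon=0$ gives $\lambda_1\geq\rho\big(\beta-1-(n+1-\beta)\kappa\big)$, which can also be read off Huguet's tensor criterion. It exceeds \eqref{eq:huguet} by $\rho(n+1-\beta)(\kappa-1)/(n-1)$. For $\beta\leq n/2+2$, the choice $\varepsilon=n/2+2-\beta$ gives a bound which is affine in $\kappa$ and equals $\frac\rho2(\beta-n/2)^2$ at $\kappa=1$.

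For $n\geq3$, $\beta<n+1$ and a given $\kappa\in(1,\infty)$, we do not know the exact optimal constant under \eqref{H2}. Note also that our proofs use $\Ric\geq0$, whereas the tensor criteria of \cite{Hug} allow some negative curvature.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The one-dimensional case}\label{sec:1d}

When $n=1$ the Jacobian factor is absent, and the truncation is simpler. It is made at the largest slope that $\sqrt\omega$ can approach in the Cauchy case.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n=1$]
Optimality is in Corollary~\ref{cor:opt}, and the lower bound for $\beta\geq3/2$ follows from Theorem~\ref{thm:BL}. Let $a=\beta-1/2\in(0,1]$. Put $v=\omega'/(2\sqrt\omega)$ and $D=\sqrt\omega\,\frac d{dt}$. Then $Dv=\omega''/2-v^2\geq1-v^2$. For $\psi=\phi/\sqrt\omega$, formula \eqref{eq:pq} becomes
\[
\omega R_\psi=D\phi-\phi^2+2av\phi.
\]
Choose $\phi=av/\max(1,|v|)$. Almost everywhere on $\{|v|\leq1\}$,
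\[
\omega R_\psi\geq a(1-v^2)+a^2v^2\geq a^2.
\]
On $\{|v|>1\}$ the function $\phi$ is locally constant, and $\omega R_\psi=a^2(2|v|-1)\geq a^2$. Proposition~\ref{prop:red} gives $\lambda_1(\omega,\beta)\geq(\beta-1/2)^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and geometry of Markov diffusion operators}. Springer, 2014.

\bibitem{BGS} D.~Bakry, I.~Gentil and G.~Scheffer. Sharp Beckner-type inequalities for Cauchy and spherical distributions. \emph{Studia Math.} 251 (2020).

\bibitem{Bob} S.~G. Bobkov. Large deviations and isoperimetry over convex probability measures with heavy tails. \emph{Electron. J. Probab.} 12 (2007).

\bibitem{BL} S.~G. Bobkov and M.~Ledoux. Weighted Poincaré-type inequalities for Cauchy and other convex measures. \emph{Ann. Probab.} 37 (2009), 403--427.

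\bibitem{BDGV} M.~Bonforte, J.~Dolbeault, G.~Grillo and J.~L. Vázquez. Sharp rates of decay of solutions to the nonlinear fast diffusion equation via functional inequalities. \emph{Proc. Natl. Acad. Sci. USA} 107 (2010).

\bibitem{BJ} M.~Bonnefont and A.~Joulin. Intertwining relations for one-dimensional diffusions and application to functional inequalities. \emph{Potential Anal.} 41 (2014).

\bibitem{BJM} M.~Bonnefont, A.~Joulin and Y.~Ma. Spectral gap for spherically symmetric log-concave probability measures, and beyond. \emph{J. Funct. Anal.} 270 (2016).

\bibitem{BJM2} M.~Bonnefont, A.~Joulin and Y.~Ma. A note on spectral gap and weighted Poincaré inequalities for some one-dimensional diffusions. \emph{ESAIM Probab. Stat.} 20 (2016).

\bibitem{CCG} P.~Cattiaux, P.~Cordero-Encinar and A.~Guillin. Weak functional inequalities for perturbed measures. arXiv:2603.07790, 2026.

\bibitem{CW} M.-F. Chen and F.-Y. Wang. Estimation of spectral gap for elliptic operators. \emph{Trans. Amer. Math. Soc.} 349 (1997).

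\bibitem{DM} J.~Denzler and R.~J. McCann. Fast diffusion to self-similarity: complete spectrum, long-time asymptotics, and numerology. \emph{Arch. Ration. Mech. Anal.} 175 (2005).

\bibitem{GZ} I.~Gentil and S.~Zugmeyer. A family of Beckner inequalities under various curvature-dimension conditions. \emph{Bernoulli} 27 (2021).

\bibitem{Hug} B.~Huguet. Poincaré inequalities and integrated curvature-dimension criterion for generalised Cauchy and convex measures. \emph{Bernoulli} 30 (2024), 2207--2227. arXiv:2302.02684.

\bibitem{Hug2} B.~Huguet. Logarithmic Sobolev inequalities for generalised Cauchy measures. \emph{Potential Anal.} 64 (2026). arXiv:2411.17239.

\bibitem{Kla} B.~Klartag. Needle decompositions in Riemannian geometry. \emph{Mem. Amer. Math. Soc.} 249 (2017). arXiv:1408.6322.

\bibitem{LS} L.~Lovász and M.~Simonovits. Random walks in a convex body and an improved volume algorithm. \emph{Random Structures Algorithms} 4 (1993).

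\bibitem{MFY} F.~Milinanni, T.~Farghly and J.~Yang. Rapid mixing of stereographic MCMC for heavy-tailed sampling. arXiv:2610.18513, 2026.

\bibitem{Ngu} V.~H. Nguyen. Dimensional variance inequalities of Brascamp--Lieb type and a local approach to dimensional Prékopa's theorem. \emph{J. Funct. Anal.} 266 (2014). arXiv:1302.4589.

\bibitem{PW} L.~E. Payne and H.~F. Weinberger. An optimal Poincaré inequality for convex domains. \emph{Arch. Ration. Mech. Anal.} 5 (1960).

\end{thebibliography}

\end{document}
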